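\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Perfect matchings in random cubic planar graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lov\'asz and Plummer conjectured, and Esperet et al.\ proved, that the number of perfect matchings of a bridgeless cubic graph is exponential in its order.
For planar graphs the average is known: Noy, Requil\'e and Ru\'e showed that a uniform labeled bridgeless cubic planar graph on $N$ vertices has asymptotically $c\gamma^N$ perfect matchings in expectation, where $\gamma\approx1.14196$ is algebraic.
We give a proof that can be checked by hand. It also covers their result for graphs with bridges and their lower bounds for unlabeled graphs.
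It rests on a polynomial parametrization of the series of 3-connected cubic maps with a perfect matching, which reduces the problem to one equation with separated variables.
\end{abstract}

%----------------------------------------------------
\section{Introduction}
%----------------------------------------------------

A graph is cubic if all its degrees equal 3, and bridgeless if it is connected and stays so after the deletion of any edge.
By Petersen's theorem \cite{petersen}, a bridgeless cubic graph has a perfect matching, that is, a set of edges covering each vertex exactly once.
Lov\'asz and Plummer \cite{lovasz} conjectured that it has exponentially many.
Chudnovsky and Seymour \cite{chudnovsky} proved this for planar graphs, and Esperet, Kardo\v{s}, King, Kr\'al' and Norine \cite{esperet} proved it in general.
The bases of the exponentials in these bounds are very close to 1.
The average is much larger: over all labeled cubic graphs with $2n$ vertices it has order $(4/3)^n$, by a result of Bollob\'as and McKay \cite{bollobas}.

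Labeled cubic planar graphs were counted by Bodirsky, Kang, L\"offler and McDiarmid \cite{bklm}, and by Noy, Requil\'e and Ru\'e \cite{further}.
The latter authors then found the average number of perfect matchings in these graphs \cite{source}.
Our purpose is to give a simpler proof of their two theorems.

\begin{theorem}\label{th:bridgeless}
Choose uniformly a labeled bridgeless cubic planar graph with $2n$ vertices, and let $X_n$ count its perfect matchings. There is a constant $c_0>0$ such that
$$
	\ex(X_n)\sim c_0\gamma^{2n},\qquad \gamma=\sqrt{\rho_0/\sigma_0}\approx1.14196,
$$
where $\sigma_0\approx0.078289$ and $\rho_0\approx0.102095$ are the smallest positive roots of, respectively,
$$
	216z^3+864z^2-5587z+432\qquad\text{and}\qquad 54z^3+324z^2-4265z+432.
$$
The corresponding variable $X_n^u$ for unlabeled graphs satisfies $\ex(X_n^u)\ge1.119^{2n}$ for all large $n$.
\end{theorem}

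\begin{theorem}\label{th:all}
Choose uniformly a labeled cubic planar graph with $2n$ vertices, and let $Y_n$ count its perfect matchings. There is a constant $c_1>0$ such that
$$
	\ex(Y_n)\sim c_1\delta^{2n},\qquad \delta=\sqrt{\rho_1/\sigma_1}\approx1.14157,
$$
where $\sigma_1\approx0.078196$ and $\rho_1\approx0.101904$ are the smallest positive roots of, respectively,
\begin{gather*}
	904z^4+7232z^3-11833z^2-45362z+3616,\\
	729z^6+17496z^5+148716z^4+513216z^3-7293760z^2+279936z+46656.
\end{gather*}
The corresponding variable $Y_n^u$ for unlabeled graphs satisfies $\ex(Y_n^u)\ge1.109^{2n}$ for all large $n$.
\end{theorem}

The theorems in the arXiv version of \cite{source} are printed with exponent $n$ for graphs with $2n$ vertices.
Its abstract and its proofs take the exponent to be the number of vertices. This is the correct normalization, and we follow it.
The unlabeled bounds are asymptotic there as well.

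The proof in \cite{source} starts from the solution of the Ising model on triangulations by Bernardi and Bousquet-M\'elou \cite{bernardi}.
Computer elimination in a system of twelve equations gives an equation of degree six for 3-connected maps.
Further eliminations lead to graphs, and the singularities are selected among the roots of discriminants.
We need no Ising model, resultants or discriminants, and we treat both theorems at once. Three observations make this possible.
\begin{itemize}
\item If the root edge is taken outside the matching, Tutte's parametrization for 4-regular maps gives directly a polynomial parametrization for 3-connected cubic maps with a perfect matching (Lemma~\ref{le:cores}).
\item The equations for graphs reduce to $\phi(z)=\psi(V(z))$, with explicit rational functions $\phi$ and $\psi$ (Lemma~\ref{le:separate}).
\item The series $V$ has non-negative coefficients, and $\psi'(v)$ has the factor $1-3v$. Hence the singularity is given by $\phi(z)=\psi(1/3)$ (Lemma~\ref{le:asymptotics}).
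\end{itemize}

Several ingredients are borrowed.
The decomposition into networks is that of \cite{bklm}, which goes back to Tutte, and its use with a matching is from \cite{source}.
Counting the triple edge together with the 3-connected graphs is implicit in \cite{further}.
The contraction of a matching to a 4-regular map appears in \cite[Section~6]{source}, where it explains a formula found by other means.
The rerooting argument in Section~\ref{sec:maps} and the comparison of unlabeled graphs with maps also come from \cite{source}.
We reprove everything we use from that paper.
Like it, we quote the known numbers of cubic planar graphs and maps \emph{without} a matching.

Section~\ref{sec:prelim} lists the quoted results and proves an inversion lemma.
Section~\ref{sec:maps} treats maps, Section~\ref{sec:graphs} passes to graphs, and Section~\ref{sec:results} proves the theorems.
In Section~\ref{sec:remarks} we indicate how the same method recovers the quoted estimates needed for Theorem~\ref{th:bridgeless}.

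%----------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------

Graphs are simple, while multigraphs may have loops and multiple edges.
A map is a connected multigraph embedded in the oriented sphere.
Maps are rooted at a directed edge, so they have no non-trivial automorphisms.
The variable $z$ marks pairs of vertices: a cubic map with $2n$ vertices has weight $z^n$, and a labeled object with $2n$ vertices has weight $z^n/(2n)!$.

Tutte \cite{tutteMaps} proved that there are $2\cdot3^n(2n)!/(n!\,(n+2)!)$ maps with $n$ edges, and equally many 4-regular maps with $n\ge1$ vertices.
By Lagrange inversion, the generating function of these numbers, with constant term 1, is
\begin{equation}\label{eq:tutte}
	R(y)=(1-v)(1+3v),\qquad\text{where}\quad y=\frac{v}{(1+3v)^2}.
\end{equation}
We use Whitney's theorem \cite{whitney} that a labeled 3-connected planar graph has exactly two embeddings, which are mirror images.
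We also quote the following estimates. The index 0 refers to bridgeless objects (for cubic graphs this means 2-connected), and the index 1 to unrestricted ones.
\begin{itemize}
\item[(E1)] The number of labeled cubic planar graphs with $2n$ vertices is asymptotic to a positive constant times $n^{-7/2}\rho_i^{-n}(2n)!$, with $\rho_0,\rho_1$ as in the introduction \cite[Theorems 2 and 3]{further}.
\item[(E2)] The number of simple cubic maps with $2n$ vertices is asymptotic to a positive constant times $n^{-5/2}\mu_i^n$, where $\mu_0=5+3\sqrt3<10.197$ and $\mu_1\approx10.38845<10.39$ \cite[Corollaries 3.2 and 4.2]{gw}; see also \cite[Theorem 1.1]{dnrr}.
\end{itemize}

Fix $\sigma>0$ and put $Z=\sqrt{1-z/\sigma}$.
Let $\cS_1$ be the set of power series that converge for $|z|<\sigma$, continue analytically to every point of the circle $|z|=\sigma$ other than $\sigma$, and are given near $\sigma$ by a convergent power series in $Z$.
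Let $\cS_3$ consist of those with no term in $Z$, and $\cS_5$ of those with no term in $Z$ or $Z^3$.
Each $\cS_k$ is a ring containing the polynomials, and it is closed under division by a member with no zero in $|z|\le\sigma$.
By compactness these series are analytic in a dented disc at $\sigma$, so the transfer theorem \cite[Section VI.3]{fs} gives
\begin{equation}\label{eq:transfer}
	[z^n]P=\left(\frac{3}{4\sqrt\pi}\,[Z^3]P+o(1)\right)n^{-5/2}\sigma^{-n}\qquad\text{for } P\in\cS_3.
\end{equation}

The next lemma is a variant of the classical singular inversion theorem \cite[Section VI.7]{fs}. It assumes positivity of the solution, rather than of the equation.

\begin{lemma}\label{le:inversion}
Let $V(z)$ be a power series with non-negative coefficients, with $V(0)=0$, $[z]V>0$ and $[z^2]V>0$.
Suppose that $\psi(V(z))=\phi(z)$, where $\phi$ and $\psi$ are real rational functions vanishing at $0$, and that for some $r,\sigma>0$:
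\begin{itemize}
\item[\rm(i)] $\psi$ has no pole in $|v|\le r$, and the only zero of $\psi'$ in this disc is a simple zero at $r$;
\item[\rm(ii)] $\phi$ has no pole in $|z|\le\sigma$, $\phi'>0$ on $[0,\sigma]$, and $\phi(\sigma)=\psi(r)$.
\end{itemize}
Then $V\in\cS_1$, $V(\sigma)=r$ and $[Z]V\ne0$.
\end{lemma}

\begin{proof}
Since $\psi(r)>0$, we have $\psi'>0$ on $[0,r)$ and $\psi''(r)<0$.
So $\psi^{-1}\circ\phi$ is analytic on $[0,\sigma)$, has Taylor series $V$, and tends to $r$ at $\sigma$.
By Pringsheim's theorem $V$ converges for $|z|<\sigma$, and by positivity it converges at $\sigma$ with sum $r$.
Thus $V$ is continuous on the closed disc, and $\psi(V)=\phi$ holds there.

If $|z_0|=\sigma$ and $z_0\ne\sigma$, then $z_0$ and $z_0^2$ have different arguments, so $|V(z_0)|<r$.
Hence $\psi$ is invertible near $V(z_0)$, and this continues $V$ to $z_0$.
Near $\sigma$ the equation reads $(r-V)^2h(V)=Z^2k(Z^2)$, with $h,k$ analytic and $h(r),k(0)>0$.
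Therefore $(r-V)\sqrt{h(V)}=Z\sqrt{k(Z^2)}$.
The inverse function theorem now expresses $V$ as a convergent series in $Z$ with a non-zero linear term.
\end{proof}

%----------------------------------------------------
\section{Networks and perfect matchings in cubic maps}\label{sec:maps}
%----------------------------------------------------

In a cubic multigraph with a distinguished perfect matching, color the edges of the matching \emph{red} and the others \emph{black}.
The black edges form disjoint cycles, so every edge cut contains an even number of them.
In particular bridges are red, and the two edges of a 2-edge cut have the same color.

A \emph{network} $N$ is a connected cubic planar multigraph with a perfect matching and a directed root edge $st$ that is not a bridge.
The color of $N$ is that of its root.
To \emph{insert} $N$ in a directed edge $pq$ of the same color, delete $pq$ and $st$, and add edges $ps$ and $tq$ of that color.
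We also allow an \emph{empty} network of each color, whose insertion changes nothing.
To join networks $N_1,\dots,N_k$ of one color \emph{in series}, delete their roots $s_it_i$, and add the edges $t_is_{i+1}$ and the root $s_1t_k$, all of that color.

A \emph{link} is a non-empty network in which no bridge of $N-st$ separates $s$ from $t$. It is a \emph{loop link} if $s=t$.
A \emph{core} is a 3-edge-connected network. Its underlying multigraph is either the triple edge or a 3-connected graph.
The \emph{dumbbell} consists of two loops joined by an edge.

\begin{lemma}\label{le:decomposition}
The following decompositions hold, both for multigraphs and for maps. They are unique once each edge that receives a network is given a direction.
\begin{itemize}
\item[\rm(a)] A network is a possibly empty sequence of links of its color, joined in series.
\item[\rm(b)] The links with $s\ne t$ are obtained from the cores by inserting a network in each non-root edge.
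\item[\rm(c)] The loop links are black. They are obtained from the dumbbell, rooted at a loop, by inserting a black network in the other loop.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bridges of $N-st$ that separate $s$ from $t$ occur in the same order along every path from $s$ to $t$ in $N-st$.
Each forms a 2-edge cut with the root, so it has the color of the root. Cutting at these edges gives the links.

(b) Let $K$ be the set of vertices that cannot be separated from $s$ by deleting at most two edges. It contains $t$, because $N$ is a link.
By Menger's theorem any two vertices of $K$ are joined by three edge-disjoint paths, so no bridge has an end in $K$.
Hence each component $Q$ of $N-K$ is joined to $K$ by at least two edges.
If there were three, a spanning tree of $Q$ would contain a vertex with three edge-disjoint paths to $K$, and this vertex would belong to $K$.
So there are exactly two, and they have the same color. That is, $Q$ is a network inserted in an edge.
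Undo all these insertions. The edge-disjoint paths between vertices of $K$ survive, so what remains is a core.

Conversely, after insertions in a core its vertices are still pairwise joined by three edge-disjoint paths, while each inserted network is cut off by two edges.
So the result is a link, and $K$ is the vertex set of the core.

(c) The non-loop edge $sp$ at $s$ is a bridge, hence red.
The other two half-edges at $p$ are black.
So either they form a loop, or they belong to two edges that are not bridges and that attach a black network to $p$.

All these operations and their inverses preserve planarity. For maps they keep the cyclic order at each vertex.
\end{proof}

Let $F(w)=w+w^2+\cdots$ be the generating function of the maps that are red cores, where $w$ marks pairs of vertices.
The first two terms come from the triple edge and from $K_4$.
A core with $2k$ vertices has $k$ red and $2k$ black edges.
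Moving the root therefore shows that black cores are counted by $2F(w)$.

\begin{lemma}\label{le:cores}
We have $F(w)=f(v)$ for $w=g(v)\bigl(1+f(v)\bigr)$, where
$$
	f(v)=\frac{v-v^2-v^3}{2},\qquad g(v)=\frac{v(1-v)^2}{2}.
$$
\end{lemma}

\begin{proof}
Let $A(z)$ and $B(z)$ count the maps that are black and red networks, the empty one included.
Inserting a network in every edge of a core amounts to the substitution $w=zA^2B$.
Since the root receives none, the red links are counted by $F(w)/B$, and the black links with $s\ne t$ by $2F(w)/A$.
Loop links are counted by $2zA$, as the bridge may lie on either side of the root.
A non-empty network is a link followed by a network, so
\begin{equation}\label{eq:maps}
	B=1+F(w),\qquad A=1+2F(w)+2zA^2,\qquad w=zA^2B.
\end{equation}

A black edge is never a bridge, so $A-1$ counts all cubic maps with a perfect matching that avoids the root.
Contracting the red edges of such a map with $2n$ vertices gives a 4-regular map with $n$ vertices.
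To reverse this, each vertex is split in one of the two ways that respect its cyclic order. Hence $A=R(2z)$.
Put $2z=v/(1+3v)^2$. By \eqref{eq:tutte} we get $A=1+2v-3v^2$ and $zA^2=g(v)$.
Now \eqref{eq:maps} gives $F(w)=v-\frac32v^2-g(v)=f(v)$ and $w=g(v)(1+f(v))$.
\end{proof}

We record three identities for later use:
\begin{equation}\label{eq:identities}
	f'=\frac{(1-3v)(1+v)}{2},\qquad g'=\frac{(1-3v)(1-v)}{2},\qquad 2g-f=\frac{1-(1-3v)^3}{18}.
\end{equation}

%----------------------------------------------------
\section{From cubic maps to cubic planar graphs}\label{sec:graphs}
%----------------------------------------------------

From now on networks are labeled and not embedded, and we require $N-st$ to be simple.
We use a parameter $\eps\in\{0,1\}$. For $\eps=0$ all networks and graphs are required to be bridgeless, and for $\eps=1$ bridges are allowed.
A network is bridgeless exactly when no loop link occurs at any stage of its recursive decomposition.

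Let $a(z)$ and $b(z)$ count black and red networks, the empty one included, and let $L(z)$ count loop links.
Let $C(z)$ count connected labeled cubic planar graphs with a distinguished perfect matching. Put
$$
	W=za^2b,\qquad H=F(W).
$$

\begin{lemma}\label{le:graphs}
We have
\begin{gather}
	L=\frac{\eps z(a-1)}{2+z},\qquad b=1+\frac{H-zb}{2},\qquad a=1+H-za+aL,\label{eq:graphs}\\
	4zC'=a-1-L-L^2-z(a+b-2).\label{eq:C}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eps=1$. In a loop link, simplicity forbids the inserted network to be empty or a loop link, and its two directions give the same result.
So $L=\frac z2(a-1-L)$. For $\eps=0$ we have $L=0$.

Next count the links with $s\ne t$ by embedding their cores.
The only insertion that violates simplicity is that of two empty networks in the triple edge.
Every other link arises exactly twice: by Whitney's theorem if the core is 3-connected, and by exchanging the two non-root edges if it is the triple edge.
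So the red and black links with $s\ne t$ are counted by $\frac12(H/b-z)$ and $\frac12(2H/a-2z)$.
Lemma~\ref{le:decomposition}(a) now gives \eqref{eq:graphs}.

A cubic graph with $2n$ vertices and a perfect matching has $4n$ directed black edges.
Thus $4zC'$ counts the non-empty black networks that are simple.
The non-simple ones are the loop links and those with a second edge $e$ between $s$ and $t$.
If $e$ is a bridge of $N-st$, then $N$ consists of two loop links in series, which gives $L^2$.
Otherwise $N$ is a link whose core is the triple edge, and exactly one inserted network is non-empty. This gives $z(a-1)+z(b-1)$.
\end{proof}

Since $g(v)(1+f(v))=v/2+\cdots$, there is a unique power series $V(z)$ with $V(0)=0$ and $W=g(V)(1+f(V))$.
By Lemma~\ref{le:cores} we have $H=f(V)$.

\begin{lemma}\label{le:separate}
The series $V$ has non-negative coefficients, with $[z]V>0$ and $[z^2]V>0$. It satisfies $\psi(V(z))=\phi(z)$, where
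$$
	\phi(z)=\frac{z(2+z)}{\bigl((1+z)(2+z)+\eps z\bigr)^2},\qquad
	\psi=\frac{g\,(2+f)}{(1+f)(2+f+\eps g)^2}.
$$
\end{lemma}

\begin{proof}
The series $H=z+\cdots$ has non-negative coefficients, because $F$ and $W$ do.
The relation $H=f(V)$ reads $V=2H+V^2+V^3$, and the first claim follows by induction on the coefficients.

The second equation of \eqref{eq:graphs} gives $b=(2+H)/(2+z)$. Hence $za^2/(2+z)=W/(2+H)$, and the first equation gives $aL=\eps W/(2+H)-\eps za/(2+z)$.
This makes the third equation linear in $a$, so that
\begin{equation}\label{eq:ab}
	a=\frac{1+H+\eps W/(2+H)}{1+z+\eps z/(2+z)},\qquad b=\frac{2+H}{2+z}.
\end{equation}
Substituting in $W=za^2b$, we obtain
$$
	\frac{z(2+z)}{\bigl((1+z)(2+z)+\eps z\bigr)^2}=\frac{W(2+H)}{\bigl((1+H)(2+H)+\eps W\bigr)^2}.
$$
With $H=f(V)$ and $W=g(V)(1+f(V))$, the right-hand side is $\psi(V)$.
\end{proof}

%----------------------------------------------------
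\section{Proofs of the main results}\label{sec:results}
%----------------------------------------------------

\begin{lemma}\label{le:asymptotics}
Let $\sigma=\sigma_\eps$. Then $zC'\in\cS_3$ and $[Z^3]\,zC'>0$.
Consequently $[z^n]C$ is asymptotic to a positive constant times $n^{-7/2}\sigma_\eps^{-n}$.
\end{lemma}

\begin{proof}
We first check the hypotheses of Lemma~\ref{le:inversion} with $r=1/3$.
For $|v|\le1/3$ we have $|f|<1/4$ and $|f+g|=|v-\frac32v^2|\le1/2$.
So $\psi$ has no pole in this disc, and its only zero there is a simple zero at $0$. By \eqref{eq:identities},
$$
	\frac{\psi'}{\psi}=(1-3v)\left[\frac{1}{v(1-v)}-\frac{1+v}{2(1+f)(2+f)}-\frac{1+v+\eps(1-v)}{2+f+\eps g}\right].
$$
The first term in the bracket has modulus at least $9/4$, and the other two have moduli at most $2/3$ and $4/3$.
So the bracket does not vanish, and (i) holds.

Since $f(1/3)=5/54$ and $g(1/3)=4/54$, we have $\psi(1/3)=216\cdot113/\bigl(59(113+4\eps)^2\bigr)$.
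The equation $\phi(z)=\psi(1/3)$ is therefore
\begin{equation}\label{eq:sigma}
	\frac{z}{(1+z)^2(2+z)}=\frac{216}{6667}\quad(\eps=0),\qquad\qquad
	\frac{z(2+z)}{(2+4z+z^2)^2}=\frac{904}{29913}\quad(\eps=1).
\end{equation}
Clearing denominators gives the polynomials that define $\sigma_0$ and $\sigma_1$.
The function $\phi$ has no pole in $|z|\le1/10$, and $\phi'(0)=1/2$. On $(0,1/10]$ we have $\phi'/\phi>1/z-5>0$, and $\phi(1/10)>1/30>\psi(1/3)$.
Thus $\sigma<1/10$ and (ii) holds.

By Lemmas~\ref{le:inversion} and~\ref{le:separate}, $V\in\cS_1$, $V(\sigma)=1/3$ and $[Z]V\ne0$.
As $f'$ and $g'$ vanish at $1/3$, the series $H$ and $W$ lie in $\cS_3$.
On $|z|\le\sigma$ we have $|H|\le H(\sigma)=5/54$, so no denominator in \eqref{eq:ab} vanishes there.
Hence $a$, $b$, $L$ and, by \eqref{eq:C}, $zC'$ lie in $\cS_3$.

Suppose that $zC'\in\cS_5$. By \eqref{eq:transfer} its coefficients are $o(n^{-5/2}\sigma^{-n})$.
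The black links with core $K_4$ are simple and are counted by $W^2/a=z^2a^3b^2$.
So $4zC'$ dominates both $z^2a$ and $z^2b$ coefficientwise, and \eqref{eq:transfer} forces $a,b\in\cS_5$.
Then $\cS_5$ also contains
$$
	W=za^2b,\qquad f(V)=H=(2+z)b-2,\qquad g(V)=\frac{W}{1+H}.
$$
By the last identity in \eqref{eq:identities} it contains $(1-3V)^3$.
But this series begins with a non-zero multiple of $Z^3$, a contradiction.
So $[Z^3]\,zC'\ne0$. By \eqref{eq:transfer} it is positive, since $zC'$ has non-negative coefficients, and the estimate for $[z^n]C$ follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:bridgeless}.}
Take $\eps=0$. The total number of perfect matchings in the labeled bridgeless cubic planar graphs with $2n$ vertices is $(2n)!\,[z^n]C$.
Dividing by the estimate (E1) and using Lemma~\ref{le:asymptotics}, we get $\ex(X_n)\sim c_0(\rho_0/\sigma_0)^n$ with $c_0>0$.

An isomorphism class contains at most $(2n)!$ labeled graphs. So the unlabeled graphs have at least $[z^n]C$ perfect matchings in total.
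Each of them underlies a simple bridgeless cubic map, so (E2) bounds their number.
Hence $\ex(X_n^u)$ is at least a positive constant times $n^{-1}(\sigma_0\mu_0)^{-n}$.
The polynomial defining $\sigma_0$ is negative at $0.0783$, so $\sigma_0\mu_0<0.0783\cdot10.197<1.119^{-2}$. The bound follows. \qed

\paragraph{Proof of Theorem~\ref{th:all}.}
Take $\eps=1$. Cubic planar graphs with a perfect matching, connected or not, are counted by $G=e^C$.
Integrating the expansion of $C'$ with $dz=-2\sigma Z\,dZ$ shows that $C\in\cS_5$, and hence $G\in\cS_5$.
So $zG'=G\cdot zC'$ lies in $\cS_3$, and $[Z^3]\,zG'=G(\sigma)\,[Z^3]\,zC'>0$.
By \eqref{eq:transfer}, $[z^n]G$ is asymptotic to a positive constant times $n^{-7/2}\sigma_1^{-n}$.
With (E1) this gives $\ex(Y_n)\sim c_1(\rho_1/\sigma_1)^n$ with $c_1>0$.

As before, the unlabeled graphs have at least $[z^n]G$ perfect matchings in total.
Their number is at most $[z^n]\prod_{k}(1-z^k)^{-m_k}$, where $m_k$ is the number of simple cubic maps with $2k$ vertices.
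By (E2) this product converges for $0<z<1/\mu_1$, so its coefficients are $O(10.39^n)$.
The polynomial defining $\sigma_1$ is negative at $0.0782$, and $0.0782\cdot10.39<1.109^{-2}$. The bound follows. \qed

%----------------------------------------------------
\section{Concluding remarks}\label{sec:remarks}
%----------------------------------------------------

As a check, Lemma~\ref{le:cores} gives $F=w+w^2+4w^3+23w^4+\cdots$.
For $\eps=0$, Lemma~\ref{le:graphs} then gives $4zC'=z^2+4z^3+28z^4+\cdots$.
So the bridgeless graphs on $4$, $6$ and $8$ vertices have $3$, $240$ and $70560$ perfect matchings in total, in agreement with the table in \cite{source}.

The same method recovers the bridgeless cases of (E1) and (E2), so computer algebra is not needed even for the inputs to Theorem~\ref{th:bridgeless}. We indicate the changes.
Forget the matching and exclude loop links.
By Tutte's enumeration of triangulations \cite{tutteTri}, cores are counted by $T=u(1-2u)$, where $w=u(1-u)^3$.
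Put $\kappa=2$ for labeled graphs and $\kappa=1$ for maps.
The series $d$ of networks with $N-st$ simple satisfies $d=1+(T-zd)/\kappa$ with $w=zd^3$, and the non-empty simple ones are counted by $(1-2z/\kappa)(d-1)$. Hence
$$
	\frac{z}{(\kappa+z)^3}=\frac{w}{(\kappa+T)^3}.
$$
The logarithmic derivative of the right-hand side with respect to $u$ is
$$
	\frac{(1-4u)(\kappa-2u+u^2)}{u(1-u)(\kappa+T)},
$$
and $u=T+2u^2$ has non-negative coefficients in $z$.
So Lemma~\ref{le:inversion} applies with $r=1/4$, and the singularity solves $z/(\kappa+z)^3=54/(8\kappa+1)^3$.
This gives $\rho_0$ for $\kappa=2$ and $1/\mu_0$ for $\kappa=1$.
The coefficient of $Z^3$ is non-zero by the argument of Lemma~\ref{le:asymptotics}, with the identity $8(1-4u)^3=27-18(1-8T)-(1-8T)^2-256w$ in place of the last one in \eqref{eq:identities}.

Stufler \cite{stufler} has recently found the asymptotic number of unlabeled cubic planar graphs, with a radius of convergence (per vertex) numerically close to $0.31560$.
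Using this value in place of (E2) would raise the base $1.109$ in Theorem~\ref{th:all} to about $1.128$.
Our method says nothing about the variance of $X_n$, a question raised in \cite{source}, since the contraction in Lemma~\ref{le:cores} handles only one matching at a time.

\begin{thebibliography}{10}

\bibitem{bernardi}
O.~Bernardi and M.~Bousquet-M\'elou.
\newblock Counting colored planar maps: algebraicity results.
\newblock {\em J. Combin. Theory Ser. B}, 101(5):315--377, 2011.

\bibitem{bklm}
M.~Bodirsky, M.~Kang, M.~L\"offler, and C.~McDiarmid.
\newblock Random cubic planar graphs.
\newblock {\em Random Structures Algorithms}, 30(1-2):78--94, 2007.

\bibitem{bollobas}
B.~Bollob\'as and B.~D. McKay.
\newblock The number of matchings in random regular graphs and bipartite graphs.
\newblock {\em J. Combin. Theory Ser. B}, 41(1):80--91, 1986.

\bibitem{chudnovsky}
M.~Chudnovsky and P.~Seymour.
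\newblock Perfect matchings in planar cubic graphs.
\newblock {\em Combinatorica}, 32:403--424, 2012.

\bibitem{dnrr}
M.~Drmota, M.~Noy, C.~Requil\'e, and J.~Ru\'e.
\newblock Random cubic planar maps.
\newblock {\em Electron. J. Combin.}, 30(2), 2023. arXiv:2209.14799.

\bibitem{esperet}
L.~Esperet, F.~Kardo\v{s}, A.~D. King, D.~Kr\'al', and S.~Norine.
\newblock Exponentially many perfect matchings in cubic graphs.
\newblock {\em Adv. Math.}, 227(4):1646--1664, 2011.

\bibitem{fs}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic Combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem{gw}
Z.~Gao and N.~C. Wormald.
\newblock Enumeration of rooted cubic planar maps.
\newblock {\em Ann. Comb.}, 6:313--325, 2002.

\bibitem{lovasz}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching Theory}.
\newblock North-Holland, 1986.

\bibitem{further}
M.~Noy, C.~Requil\'e, and J.~Ru\'e.
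\newblock Further results on random cubic planar graphs.
\newblock {\em Random Structures Algorithms}, 56(3):892--924, 2020. arXiv:1802.06679.

\bibitem{source}
M.~Noy, C.~Requil\'e, and J.~Ru\'e.
\newblock On the expected number of perfect matchings in cubic planar graphs.
\newblock {\em Publ. Mat.}, 66(1):325--353, 2022. arXiv:2005.13821.

\bibitem{petersen}
J.~Petersen.
\newblock Die Theorie der regul\"aren graphs.
\newblock {\em Acta Math.}, 15:193--220, 1891.

\bibitem{stufler}
B.~Stufler.
\newblock Asymptotic enumeration of unlabelled cubic planar graphs.
\newblock Preprint, 2026. arXiv:2606.17992.

\bibitem{tutteTri}
W.~T. Tutte.
\newblock A census of planar triangulations.
\newblock {\em Canad. J. Math.}, 14:21--38, 1962.

\bibitem{tutteMaps}
W.~T. Tutte.
\newblock A census of planar maps.
\newblock {\em Canad. J. Math.}, 15:249--271, 1963.

\bibitem{whitney}
H.~Whitney.
\newblock Congruent graphs and the connectivity of graphs.
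\newblock {\em Amer. J. Math.}, 54(1):150--168, 1932.

\end{thebibliography}

\end{document}
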